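\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Reg}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Regret Rates of the Bandit Problem with Fading Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider adversarial $k$-armed bandits in which the loss of a round is a known function of all the values received so far, and the influence of a value decays exponentially with its age. Contractive dynamical systems give losses of this form. Playing in batches guarantees a regret of order $T^{2/3}$, while the rate $\sqrt T$ was known only for losses that are additive in the values. We determine when the faster rate can be attained. Under a non-degeneracy condition, which holds for all uniformly increasing losses, the minimax regret is either $\sqrt{kT}$ or $k^{1/3}T^{2/3}$ up to logarithmic factors. The first case occurs exactly when the total loss is the cost of a linear renewal equation with non-negative coefficients. This class has non-additive members, such as the expected age of information, and all of these have infinite memory. For the renewal class we give an algorithm whose random switching times cancel the cost of switching exactly. For the remaining losses we show that no such cancellation is possible.
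\end{abstract}

\section{Introduction}
In many sequential decision problems an action affects the loss long after it has been taken. A sensor, say, sends one status update per time slot over one of $k$ channels. If the chosen channel fails with probability $p_t$, then the expected age of the receiver's information obeys
\begin{equation}\label{eq:age}
s_t=1+p_ts_{t-1}.
\end{equation}
When the failure probabilities vary arbitrarily, choosing channels is an adversarial bandit problem whose loss $s_t$ depends on every earlier choice. The same is true when one of $k$ controllers must be selected for a stable, time-varying plant.

We study such problems in general form. An adversary assigns a value to every arm in every round. The player sees the value of the arm she plays, and her loss is a known function $g$ of the whole sequence of values she has received. She is compared with the best arm played from the start, which is the \emph{policy regret} of \citet{ADT12}. Their method of holding an arm for a long batch gives regret $\widetilde O(k^{1/3}T^{2/3})$ whenever the memory of $g$ fades quickly. The same method and rate are used for policy selection in contractive systems \citep{LIN23} and for switching control \citep{LI23}; see \citet{NII26} for a recent discussion. The rate is optimal if switches are charged explicitly \citep{DDKP14a}. \citet{LIN23} conjecture that transients play the role of such a charge, and ask whether $T^{2/3}$ is tight in their setting.

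Little is known about which functions $g$ actually force this rate. For finite memory, \citet{DDKP14b} prove that the minimum and the maximum of two consecutive values do, and that linear functions allow regret $\widetilde O(\sqrt T)$. They leave the characterization of the hard functions open. The rate $\sqrt T$ also holds for additive losses that arrive with anonymous delays \citep{CGM18}. Other fast rates that we know of use assumptions which are absent here, namely strong convexity over a continuous decision set \citep{SL24}, or a stochastic model for the arms, as in the work on \eqref{eq:age} by \citet{FAT20}. \citet{WANG26} treat non-stationary channels against a different benchmark, the best channel in each slot.

It is tempting to guess that additivity marks the boundary, since any interaction between values at different times gives the adversary a way to punish switches. This guess is wrong. Although \eqref{eq:age} multiplies values from different rounds, we show that it admits regret $O(\sqrt{kT\ln k})$. The reason is that the player may choose \emph{when} to switch in the light of what she has seen, and a suitable rule makes the expected cost of switching vanish for every sequence of values. The same freedom is the obstacle to a general lower bound, which has to defeat all such rules. We resolve both sides in terms of one invariant: the dimension of the space spanned by the marginal costs of a value after different pasts, which we call the rank of $g$. Our contributions are the following.
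\begin{itemize}
\item[i.] For every loss with fading memory that satisfies a non-degeneracy condition, we determine the minimax regret up to logarithmic factors (Theorem~\ref{thm:main}). It is $\sqrt{kT}$ for rank one and $k^{1/3}T^{2/3}$ for higher rank.
\item[ii.] We identify the losses of rank one. They come from renewal equations with non-negative coefficients (Proposition~\ref{prop:structure}).
\item[iii.] We give an algorithm for this class that uses no batches (Proposition~\ref{prop:upper}). To our knowledge, this is the first $\sqrt T$ bound for a non-additive loss in this model.
\item[iv.] We reduce bandits with switching costs to every loss of higher rank (Proposition~\ref{prop:lower}). A by-product is that the new easy losses cannot have finite memory (Corollary~\ref{cor:finite}).
\end{itemize}
Section~\ref{sec:pre} collects definitions and Section~\ref{sec:prob} describes the game. The results are in Section~\ref{sec:results}, with the longer proofs in the appendices. Section~\ref{sec:outlook} lists what remains open.

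\section{Preliminaries}\label{sec:pre}
\paragraph{Notation.}
Let $A$ be a set of \emph{values} with a distinguished element $o$. A \emph{past} is a sequence $p=(\dots,p_{-2},p_{-1})$ of values, and a \emph{future} is a sequence $z=(z_1,z_2,\dots)$. Juxtaposition denotes concatenation, and $a^\infty$ is a constant past or future. For a sequence $(p_t)$, the symbols $p_{<t}$ and $p_{\le t}$ denote the pasts ending in $p_{t-1}$ and $p_t$. We write $[k]=\{1,\dots,k\}$. Constants $c,C>0$, and those hidden in $O(\cdot)$, depend only on the loss function and may change from line to line.

\paragraph{Fading memory and marginal costs.}
A \emph{loss function} is a map $g$ from pasts to $[0,1]$. It has \emph{fading memory} if there is $\gamma\in(0,1)$ such that $|g(p)-g(p')|\le C\gamma^n$ whenever $p$ and $p'$ agree in their last $n$ entries. We assume this throughout.

\begin{definition}[Marginal Cost]
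The marginal cost after the past $p$ is the function
\[
\Gamma_p(a,z):=\sum_{j\ge0}\bigl(g(p\,a\,z_1\cdots z_j)-g(p\,o\,z_1\cdots z_j)\bigr)
\]
of a value $a$ and a future $z$. The \emph{rank} of $g$ is the dimension of the linear span of all the functions $\Gamma_p$.
\end{definition}
Thus $\Gamma_p(a,z)$ is the total extra loss caused by receiving $a$ instead of $o$ in one round. It is uniformly bounded, and it changes by at most $C\gamma^n$ if $p$ or $z$ is altered only at distance greater than $n$ from that round. Two identities will be used repeatedly.

\begin{lemma}\label{lem:id}
For all pasts $p$, futures $z$, finite words $m$ and values $a,a',b$,
\begin{equation}\label{eq:sym}
\Gamma_{pam}(b,z)-\Gamma_{pa'm}(b,z)
=\Gamma_p(a,mbz)-\Gamma_p(a',mbz)-\Gamma_p(a,moz)+\Gamma_p(a',moz).
\end{equation}
In particular, $\Gamma_{pam}-\Gamma_{pa'm}=\Lambda_{a,a',m}\Gamma_p$ for a linear operator $\Lambda_{a,a',m}$ that does not depend on $p$. Moreover, if $p_t=o$ for $t\le0$, then
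\begin{equation}\label{eq:total}
\sum_{t=1}^Tg(p_{\le t})=Tg(o^\infty)+\sum_{t=1}^T\Gamma_{p_{<t}}(p_t,o^\infty)+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Expand both sides of \eqref{eq:sym}. On the right, the terms that end before the position of $b$ cancel, and the others are those on the left. For \eqref{eq:total}, put $p_t=o$ for $t>T$. Inserting $p_1,\dots,p_T$ one at a time into the constant sequence shows that $\sum_{t\ge1}(g(p_{\le t})-g(o^\infty))$ equals the sum on the right. The terms with $t>T$ add up to $O(1)$.
\end{proof}

\begin{definition}[Oriented Loss]
The loss $g$ is \emph{oriented} if there is a finite linear combination of evaluations, $\ell(f)=\sum_i\lambda_if(a_i,z^i)$, such that $\ell(\Gamma_p)\ge1$ for every past $p$.
\end{definition}

\paragraph{Renewal equations.}
Let $\rho_j:A\to[0,\infty)$, $j\ge1$, be functions that decay exponentially in $j$, uniformly on $A$. Put $r(a):=\sum_j\rho_j(a)$ and suppose that $\sup_ar(a)<1$. By the contraction principle, the equation
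\begin{equation}\label{eq:renewal}
w(p)=1+\sum_{j\ge1}\rho_j(p_{-j})\,w(p_{<-j})
\end{equation}
has a unique bounded solution, and $1\le w\le W:=1/(1-\sup_ar(a))$. One may think of $w$ as a workload. A unit of new work arrives in each round, and a fraction $\rho_j(a)$ of the work handled under the value $a$ comes back $j$ rounds later.

\begin{definition}[Renewal Type]
The loss $g$ is of \emph{renewal type} if there are such functions $\rho_j$ and a function $\phi:A\to[0,1]$ with
\begin{equation}\label{eq:type}
\sum_{t=1}^Tg(p_{\le t})=\sum_{t=1}^T\phi(p_t)\,w(p_{<t})+O(1)
\end{equation}
for all $T$ and all sequences with $p_t=o$ for $t\le0$. It is \emph{additive} if this holds with all $\rho_j=0$.
\end{definition}

\paragraph{Switching costs.}
Our lower bound uses the following result, which is Theorem~2 of \citet{DDKP14a} for the loss sequence in their Figure~1. It passes from deterministic to randomized strategies by averaging.
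\begin{theorem}[\citealp{DDKP14a}]\label{thm:ddkp}
Let $k\ge2$ and $n\ge\max\{k,6\}$. There are a random arm $\chi\in[k]$ and random functions $y_1,\dots,y_n:[k]\to[0,1]$, with $y_i(\chi)\le y_i(x)$ for all $i$ and $x$, such that every strategy which observes only $y_i(x_i)$ after choosing $x_i$ satisfies
\[
E\Bigl(\sum_{i=1}^n\bigl(y_i(x_i)-y_i(\chi)\bigr)+1+\sum_{i=2}^n\one\{x_i\ne x_{i-1}\}\Bigr)\ge\frac{k^{1/3}n^{2/3}}{100\log_2n}.
\]
\end{theorem}

\section{Problem Formulation: the Fading-Memory Bandit Problem}\label{sec:prob}
The loss $g$, the number $k\ge2$ of arms and the horizon $T$ are known. Before play begins, an adversary fixes values $a_t(x)\in A$ for $t\in[T]$ and $x\in[k]$. We set $a_t(x)=o$ for $t\le0$, and likewise $p_t=o$. In round $t$ the player chooses an arm $x_t$, possibly at random, observes $p_t:=a_t(x_t)$ and incurs the loss $g(p_{\le t})$. The minimax regret is
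\[
\Reg_T:=\inf_{\text{policies}}\ \sup_{a}\ \Bigl(E\sum_{t=1}^Tg(p_{\le t})-\min_{x\in[k]}\sum_{t=1}^Tg(a_{\le t}(x))\Bigr).
\]
For finite memory, this is the model of \citet{DDKP14b} with the stronger of their two kinds of feedback. Our lower bounds therefore also hold when only the loss is observed. If $g$ has rank zero, then $\Reg_T=O(1)$ by \eqref{eq:total}.

The batching argument of \citet{ADT12} gives, for every $g$,
\begin{equation}\label{eq:batch}
\Reg_T\le C(k\ln k)^{1/3}T^{2/3}.
\end{equation}
Indeed, split time into batches of length $B$. In each batch, charge an arm the loss it would incur if the batch were preceded by $o^\infty$. These charges are fixed in advance and are observed for the arm played. They are within $O(1)$ of the true loss of the batch, both for a player who holds that arm and for the comparator. Running Exp3 \citep{ACFS02} over the batches yields regret $O(\sqrt{BTk\ln k}+T/B+B)$. Take $B=\lceil(T/(k\ln k))^{1/3}\rceil$; if $T<k\ln k$, then \eqref{eq:batch} is trivial.

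\begin{remark}
If $s_t=f(s_{t-1},p_t)$ is a uniform contraction of a bounded state space, then every bounded Lipschitz cost of $s_t$ has fading memory. Orientation says that some way of doing harm works after every past. It holds as soon as one value $a$ satisfies $\Gamma_p(a,o^\infty)\ge c$ for all $p$. This covers \emph{uniformly increasing} losses, meaning that $A$ is ordered, $g$ is non-decreasing in each entry, and $g(pa)\ge g(po)+c$ for some $a>o$ and all $p$. It also holds for every loss with finite memory and non-zero rank (Corollary~\ref{cor:finite}).
\end{remark}

\section{Main Results}\label{sec:results}
\begin{theorem}[Dichotomy]\label{thm:main}
Let $g$ be an oriented loss with fading memory. Then $g$ has rank one if and only if it is of renewal type. There are constants $c,C>0$, depending only on $g$, such that the following holds for all $k\ge2$ and $T\ge Ck$.
\begin{itemize}
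\item[(a)] If $g$ has rank one, then $c\sqrt{kT}\le\Reg_T\le C\sqrt{kT\ln k}$.
\item[(b)] Otherwise, $c\,k^{1/3}T^{2/3}/\ln^2T\le\Reg_T\le C(k\ln k)^{1/3}T^{2/3}$.
\end{itemize}
\end{theorem}
Section~\ref{sec:switch} shows by example why the timing of switches matters. In Section~\ref{sec:structure} we prove that rank one implies renewal type, and in Section~\ref{sec:alg} that renewal type implies the upper bound in (a). The lower bound in (a) is proved in Appendix~\ref{app:sqrt}. Part (b) follows from Section~\ref{sec:hard} and \eqref{eq:batch}. Since the two rates are incompatible, an oriented loss of renewal type must have rank one, which completes the theorem. Section~\ref{sec:examples} applies the criterion.

\subsection{Random Times and the Cost of a Switch}\label{sec:switch}
\begin{example}\label{ex:age}
Let $A=[0,1/2]$ and $o=0$, and let the loss be $s_t-1=p_t+p_tp_{t-1}+\cdots$, with $s_t$ as in \eqref{eq:age} and $s_0=1$. Suppose that one arm has the values $\frac12,0,\frac12,0,\dots$ and the other has $0,\frac12,0,\frac12,\dots$. Each arm loses $T/4+O(1)$. Let the player start from a uniformly chosen arm and switch at times fixed in advance. Then $Ep_t=1/4$ for all $t$, and $Ep_tp_{t-1}=1/8$ whenever she switches in round $t$. Each switch thus adds at least $1/8$ to her regret.

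Now take arbitrary values and a distribution $q$ on the arms. In round $t$, let the player redraw her arm from $q$ with probability $1/s_{t-1}$, and keep it otherwise. Then
\[
E\bigl(s_{t-1}\one\{x_t=x\}\bigr)=q(x)+E\bigl((s_{t-1}-1)\one\{x_{t-1}=x\}\bigr).
\]
Multiplying by $a_t(x)$ and using induction gives $E((s_t-1)\one\{x_t=x\})=q(x)(s_t(x)-1)$, where $s_t(x)$ is the age under constant play of $x$. Her expected loss is exactly the $q$-average of the losses of the arms, although she redraws with probability at least $1/2$ in every round.
\end{example}

\subsection{Losses of Rank One}\label{sec:structure}
The rule in Example~\ref{ex:age} needs a decomposition of the workload into non-negative parts. Such a decomposition is obtained by expanding around a past that minimizes the marginal cost.

\begin{proposition}\label{prop:structure}
An oriented loss of rank one is of renewal type, with $\phi(a)=(1-r(a))\,g(a^\infty)$. The function $a\mapsto g(a^\infty)$ is not constant.
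\end{proposition}
\begin{proof}
Write $\Gamma_p=w(p)G$. By orientation we may take $w(p)$ to be a positive multiple of $\ell(\Gamma_p)$, scaled so that $\inf w=1$. Then $w$ is bounded and has fading memory. Applying $\ell$ to \eqref{eq:sym} gives
\[
w(pam)-w(pa'm)=\kappa(a,a',m)\,w(p),
\]
where $\kappa$ does not depend on $p$. Since $w\ge1$, we have $|\kappa(a,a',m)|\le C\gamma^{|m|}$.

Fix a past $b$ and put $\rho_j^b(a):=\kappa(a,b_{-j},b_{-j+1}\cdots b_{-1})$. Replace the entries of $p$ by those of $b$ one at a time, beginning with the most recent. The differences telescope to
\begin{equation}\label{eq:tele}
w(p)=w(b)+\sum_{j\ge1}\rho^b_j(p_{-j})\,w(p_{<-j}).
\end{equation}
Suppose that $w(b)\le1+\epsilon$. Changing $b_{-j}$ to $a$ changes $w(b)$ by $\rho_j^b(a)w(b_{<-j})$ and cannot bring it below $1$. Hence $\rho_j^b(a)\ge-\epsilon$. The families $(\rho_j^b(a))_{j,a}$ lie in the compact product of the intervals $[-C\gamma^j,C\gamma^j]$, and for fixed $p$ the series in \eqref{eq:tele} is continuous on this product. A cluster point as $\epsilon\to0$ therefore gives $0\le\rho_j(a)\le C\gamma^j$ satisfying \eqref{eq:renewal}. With $p=a^\infty$ we get $1-r(a)=1/w(a^\infty)$, so $\sup r<1$.

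Write $w_t=w(p_{<t})$. Summing \eqref{eq:renewal} over $t\le T$ shows that
\begin{equation}\label{eq:mass}
\sum_{t=1}^T(1-r(p_t))\,w_t=T+O(1).
\end{equation}
Together with \eqref{eq:total}, this gives \eqref{eq:type} with $\phi(a)=G(a,o^\infty)+(1-r(a))g(o^\infty)$. Taking $p_t=a$ for all $t\ge1$ and letting $T\to\infty$, we find $\phi(a)w(a^\infty)=g(a^\infty)$. Thus $\phi(a)=(1-r(a))g(a^\infty)\in[0,1]$.

If $g(a^\infty)$ were constant, the two formulas for $\phi$ would give $\Gamma_p(a,o^\infty)=0$ for all $p$ and $a$. Then \eqref{eq:sym} with $a'=o$ and $z=o^\infty$ would give $\Gamma_p(a,mbo^\infty)=\Gamma_p(a,mo^\infty)$. By induction and fading memory, all $\Gamma_p$ would vanish.
\end{proof}

\subsection{A Resampling Approach}\label{sec:alg}
Let $g$ be of renewal type. Collecting the terms of \eqref{eq:renewal} that refer to rounds before the first, we have
\[
w_t=\mu_t+\sum_{j=1}^{t-1}\rho_j(p_{t-j})\,w_{t-j},\qquad \mu_t:=1+w(o^\infty)\sum_{j\ge t}\rho_j(o).
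\]
Algorithm~\ref{alg} selects one term of this sum with probability proportional to its size. If the term is $\mu_t$, then round $t$ \emph{founds} a new family and draws a fresh arm. Otherwise it joins the family of an earlier round and copies its arm. The founder of the family of $t$ is denoted by $\sigma(t)$. The construction is akin to the cluster representation of self-exciting processes \citep{HO74} and to size-biasing in branching processes \citep{LPP95}.

\begin{algorithm}[t]
\caption{Exponential weights with renewal resampling.}\label{alg}
\begin{algorithmic}[1]
\Require the functions $\rho_j$ and $\phi$; a learning rate $\eta>0$
\State $\widehat L(x)\gets0$ for all $x\in[k]$
\For{$t=1,\dots,T$}
\State let $q_t(x)$ be proportional to $\exp(-\eta\widehat L(x))$, and compute $w_t$
\State draw $j=0$ with probability $\mu_t/w_t$, and $j\in[t-1]$ with probability $\rho_j(p_{t-j})w_{t-j}/w_t$
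\If{$j=0$} draw $x_t$ from $q_t$ and set $\sigma(t)\gets t$
\Else{} set $x_t\gets x_{t-j}$ and $\sigma(t)\gets\sigma(t-j)$
\EndIf
\State play $x_t$, observe $p_t$, and add $\phi(p_t)w_t/q_{\sigma(t)}(x_t)$ to $\widehat L(x_t)$
\EndFor
\end{algorithmic}
\end{algorithm}

For an arm $x$, define the deterministic numbers
\[
K_{s,s}(x):=1,\qquad K_{s,t}(x):=\sum_{j=1}^{t-s}\rho_j(a_{t-j}(x))K_{s,t-j}(x)\quad(t>s).
\]
By induction, the workload under constant play of $x$ is
\begin{equation}\label{eq:resolvent}
w(a_{<t}(x))=\sum_{s=1}^t\mu_sK_{s,t}(x).
\end{equation}
The next lemma says that, in expectation, a family carries the workload that its arm would produce in isolation. Let $\F_t$ be generated by the draws of the first $t$ rounds, and let $B_{s,x}:=\{\sigma(s)=s,\ x_s=x\}$.

\begin{lemma}\label{lem:family}
We have $P(B_{s,x}\mid\F_{s-1})=\mu_sq_s(x)/w_s$. For $t\ge s$, on the event $B_{s,x}$,
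\[
E\bigl(w_t\one\{\sigma(t)=s\}\mid\F_s\bigr)=w_sK_{s,t}(x).
\]
\end{lemma}
\begin{proof}
The first claim is immediate. Put $Z_t=w_t\one\{\sigma(t)=s\}$, so that $Z_s=w_s$ on $B_{s,x}$. The number $w_t$ is $\F_{t-1}$-measurable, and every round in the family of $s$ plays $x$. Hence $E(Z_t\mid\F_{t-1})=\sum_{j=1}^{t-s}\rho_j(a_{t-j}(x))Z_{t-j}$ for $t>s$. This is the recursion for $K$.
\end{proof}

By the uniform decay of the $\rho_j$, there is $\beta\in(0,1)$ with $\sum_j\rho_j(a)\beta^{-j}\le1$ for all $a$. Put $Q:=W^2/(1-\sqrt\beta)^3$.

\begin{proposition}[Regret Bound]\label{prop:upper}
If $g$ is of renewal type, then Algorithm~\ref{alg} with $\eta=\sqrt{\ln k/(QkT)}$ has regret at most $2\sqrt{QkT\ln k}+O(1)$.
\end{proposition}
The proof is in Appendix~\ref{app:upper}. Orientation is not needed for it.

\subsection{Losses of Higher Rank}\label{sec:hard}
\begin{proposition}\label{prop:lower}
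If $g$ is oriented and has rank at least two, then $\Reg_T\ge c\,k^{1/3}T^{2/3}/\ln^2T$ for all $k\ge2$ and $T\ge Ck$.
\end{proposition}
The proof is in Appendix~\ref{app:lower}. As in \citet{DDKP14b}, the adversary simulates a switching cost at hidden rounds, but the mechanism is different. At such a round, the value of each arm is tilted against the \emph{direction} of the marginal cost computed from that arm's own past. This acts as the spherical scoring rule \citep[see][]{GR07}. On average the player cannot gain from the tilt relative to a fixed arm, and she loses whenever her own past gives a different direction.

Not every switch changes the direction. For instance, if only values at even distances interact, then she can alternate between two arms for free. The core of the proof is that, in rank at least two, residue classes are the only way for free switching to persist. There is an integer $d$ such that the rounds with $x_t\ne x_{t-d}$ are, in expectation, at most a constant times as many as the rounds in which she is exposed to a loss.

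\subsection{Finite Memory and Scalar Systems: Complementary Examples}\label{sec:examples}
\begin{corollary}\label{cor:finite}
Let $g$ have finite memory and non-zero rank. Then $g$ is oriented, and it has rank one if and only if it is additive.
\end{corollary}
\begin{proof}
By \eqref{eq:sym}, the function $\Gamma_p(a,z)$ depends on $p_{-j}$ if and only if it depends on $z_j$. If there is no such $j$, then $g$ is oriented and has rank one, and it is additive by \eqref{eq:total}. Otherwise let $j$ be the largest one. Choose $a,b,z$ and a word $m$ of length $j-1$ such that
\[
\Gamma_p(a,mbz)-\Gamma_p(a,moz)=\Gamma_{pam}(b,z)-\Gamma_{pom}(b,z)
\]
is non-zero for some $p$. The right side does not depend on $p$, by the maximality of $j$. So $g$ is oriented. If $\Gamma_p=w(p)G$, then the same identity forces $w$ to be constant, contrary to the choice of $j$. Hence the rank is at least two, and Propositions~\ref{prop:upper} and~\ref{prop:lower} show that $g$ is not additive.
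\end{proof}
This answers the question of \citet{DDKP14b} when values are observed. With infinite memory the picture is richer, as the following oriented losses show.
\begin{itemize}
\item The age in Example~\ref{ex:age} is of renewal type, with $\rho_1(a)=\phi(a)=a$ and $w_t=s_{t-1}$. Here Algorithm~\ref{alg} needs to observe only the losses. The same recursion describes the second moment of a scalar linear system with unit-variance noise, where $p_t$ is the squared closed-loop gain of the chosen controller. Both problems have regret $O(\sqrt{kT\ln k})$.
\item Every truncation of $p_t+p_tp_{t-1}+\cdots$ to finitely many terms, at least two, has finite memory and a marginal cost that depends on the past. Its regret is $\widetilde\Theta(k^{1/3}T^{2/3})$.
\item For the loss $s_t^2/4$ we have $4\Gamma_p(a,o^\infty)=2as+a^2s^2$, where $s\in[1,2]$ is the age after $p$. The rank is at least two, so the regret is $\widetilde\Theta(k^{1/3}T^{2/3})$.
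\item For the loss $s_t=b_t+a_ts_{t-1}$, with values $(a,b)\in[0,1/2]^2$ and $o=(0,0)$, we have $\Gamma_p((a,b),o^\infty)=b+as$. The rank is again at least two. Letting the arms affect the input as well as the gain thus restores the slow rate.
\end{itemize}

\section{Outlook}\label{sec:outlook}
For oriented losses with fading memory, the rate $T^{2/3}$ of batching can be improved by more than logarithmic factors exactly in the renewal case. We have not classified the losses that are not oriented. For finite $A$, the proof of Proposition~\ref{prop:lower} uses only that no $\Gamma_p$ is zero, so two cases remain there: some past makes the current value irrelevant, or the rank is one and the factor $w$ changes sign. We do not know whether intermediate rates occur in these cases. It is also open which losses of renewal type stay easy when only the loss is observed, and what happens when memory fades polynomially. Finally, the constant in Proposition~\ref{prop:lower} comes from a compactness argument. An explicit bound would show how the two rates meet for losses that are close to rank one.

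\appendix
\section{Proofs for Losses of Renewal Type}
\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}
By \eqref{eq:type}, we may replace the loss of round $t$ by $\phi(p_t)w_t$, for the player and for the comparator. For $u\le s$ define
\[
Y_{u,s}:=\sum_{t=s}^T\phi(p_t)w_t\one\{\sigma(t)=u\},\qquad Y_s:=Y_{s,s},\qquad
V_s(x):=\frac{\one_{B_{s,x}}Y_s}{q_s(x)}.
\]
Thus $Y_s$ is the cost of the family founded at $s$, and is zero if there is none. The player's total loss is $\sum_sY_s=\sum_s\ip{q_s}{V_s}$. By Lemma~\ref{lem:family} and \eqref{eq:resolvent},
\[
E\sum_sV_s(x)=\sum_{s\le t\le T}\mu_sK_{s,t}(x)\phi(a_t(x))=\sum_t\phi(a_t(x))\,w(a_{<t}(x)),
\]
which is the loss of arm $x$. It remains to bound $E\sum_s(\ip{q_s}{V_s}-V_s(x))$.

\paragraph{Comparison with a player who looks ahead.}
The cost of a family is revealed gradually, so we argue as in the analysis of delayed feedback \citep{JGS16}. Let $\tilde q_s(x)$ be proportional to $\exp(-\eta\sum_{u\le s}V_u(x))$, and let
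\[
\Phi_s:=-\frac1\eta\ln\Bigl(\frac1k\sum_xe^{-\eta\sum_{u\le s}V_u(x)}\Bigr).
\]
By Jensen's inequality, $\Phi_s-\Phi_{s-1}=\eta^{-1}\ln\sum_x\tilde q_s(x)e^{\eta V_s(x)}\ge\ip{\tilde q_s}{V_s}$. Summing over $s$ gives, for every $x$,
\begin{equation}\label{eq:btl}
\sum_s\ip{\tilde q_s}{V_s}\le\Phi_T\le\sum_sV_s(x)+\frac{\ln k}{\eta}.
\end{equation}
At the start of round $s$ we have $\sum_{u\le s}V_u(x)=\widehat L(x)+\Delta_s(x)$, where
\[
\Delta_s(x):=\sum_{u\le s}\frac{\one_{B_{u,x}}Y_{u,s}}{q_u(x)}\ge0.
\]
Therefore $\tilde q_s(x)\ge q_s(x)e^{-\eta\Delta_s(x)}\ge q_s(x)(1-\eta\Delta_s(x))$. Since $q_s(x)V_s(x)\le Y_s$,
\begin{equation}\label{eq:drift}
\ip{q_s-\tilde q_s}{V_s}\le\eta\sum_{u\le s}\sum_x\frac{\one_{B_{u,x}}}{q_u(x)}\,Y_sY_{u,s}.
\end{equation}

\paragraph{Moments of a family.}
Consider a chain that starts at $u$ and jumps from $v$ to $v+j$ with probability $\rho_j(a_v(x))\beta^{-j}$, being killed with the remaining probability. It visits $t$ with probability $K_{u,t}(x)\beta^{-(t-u)}$. Hence $K_{u,t}(x)\le\beta^{t-u}$, and Lemma~\ref{lem:family} gives $E(w_t^2\one\{\sigma(t)=u\}\mid\F_u)\le W^2\beta^{t-u}$. By Minkowski's inequality,
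\[
E(Y_{u,s}^2\mid\F_u)^{1/2}\le\frac{W\beta^{(s-u)/2}}{1-\sqrt\beta}.
\]
In particular $E(Y_s^2\mid\F_u)^{1/2}\le W/(1-\sqrt\beta)$ for $u\le s$. Apply the conditional Cauchy--Schwarz inequality in \eqref{eq:drift}, and use $E\sum_x\one_{B_{u,x}}/q_u(x)\le k$. This yields $E\ip{q_s-\tilde q_s}{V_s}\le\eta kQ$. With \eqref{eq:btl}, the regret is at most $\ln k/\eta+\eta kQT+O(1)$. \qed

\subsection{The Lower Bound in Theorem~\ref{thm:main}(a)}\label{app:sqrt}
By Proposition~\ref{prop:structure}, there are values $a_0,a_1$ with $g(a_0^\infty)<g(a_1^\infty)$. Let $\epsilon=\frac14\sqrt{k/T}$ and choose an arm $\chi$ uniformly. Draw all values independently from $\{a_0,a_1\}$, where $a_1$ has probability $\frac12-\epsilon$ on arm $\chi$ and $\frac12$ on the other arms. For $h\in[0,1]$, equations \eqref{eq:type} and \eqref{eq:mass} show that the total loss is
\[
hT+\sum_t\psi(p_t)w_t+O(1),\qquad\psi(a):=(1-r(a))\bigl(g(a^\infty)-h\bigr).
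\]
Choose $h$ between $g(a_0^\infty)$ and $g(a_1^\infty)$ so that $\psi$ has mean zero on arm $\chi$. On the other arms its mean is then $\epsilon(\psi(a_1)-\psi(a_0))\ge c\epsilon$. Since $w_t\ge1$ is determined by the earlier rounds, the expected regret is at least $c\epsilon EN-O(1)$, where $N$ counts the rounds with $x_t\ne\chi$. For this distribution and $T\ge k$, every policy has $EN\ge T/5$ \citep[proof of Theorem~5.1]{ACFS02}. Thus $\Reg_T\ge c\sqrt{kT}-O(1)$. \qed

\section{Proof of Proposition~\ref{prop:lower}: Regret Bound for Higher Rank}\label{app:lower}
\subsection{Directions and Scores}
A rank of at least two is witnessed by a non-zero $2\times2$ determinant of numbers $\Gamma_p(a,z)$. By fading memory, we may take the pasts and futures in this determinant to equal $o$ at all but finitely many places. We may do the same with the futures in $\ell$, at the price of weakening its bound to $\ell(\Gamma_p)\ge1/2$. Restricting the adversary to $o$ and the finitely many values involved, we may therefore assume that
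\begin{center}
$A$ is finite, the rank is at least two, and $\Gamma_p\ne0$ for all $p$.
\end{center}
The spaces of pasts and futures are now compact, and $\Gamma$ is continuous.

Let $\tG_p(a,z):=\Gamma_p(a,z)-|A|^{-1}\sum_b\Gamma_p(b,z)$. Since $\Gamma_p(a,z)=\tG_p(a,z)-\tG_p(o,z)$, the functions $\tG_p$ and $\Gamma_p$ satisfy the same linear relations. Inner products and norms in this appendix refer to the uniform product measure on the pairs $(a,z)$. By compactness, $\norm{\tG_p}\ge c_0>0$ for all $p$.

Given sequences of values $p$ and of arms $x$, and a round $t$, let $p'$ be the random past obtained from $p_{<t}$ as follows. Keep $p_v$ if $x_v=x_t$, and otherwise redraw it uniformly and independently. Define the \emph{exposure}
\begin{equation}\label{eq:exposure}
e_t(p,x):=\norm{\tG_{p_{<t}}}-E\,\frac{\ip{\tG_{p'}}{\tG_{p_{<t}}}}{\norm{\tG_{p'}}}\ge0.
\end{equation}
We call $(p,x)$ \emph{free at $t$} if $e_t=0$. By the equality case of the Cauchy--Schwarz inequality, continuity and full support, this implies that
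\begin{equation}\label{eq:free}
\Gamma_{p'}\in\R\,\Gamma_{p_{<t}}\quad\text{for every past $p'$ with $p'_v=p_v$ whenever $x_v=x_t$.}
\end{equation}
The exposure depends on $x$ only through the equivalence relation $x_u=x_v$ on rounds. The equivalence relations on the integers $t\le0$ form a compact space in the product topology, and $e_t$ is jointly continuous in $p$ and this relation. The constants obtained below therefore do not depend on $k$.

\subsection{Sequences of Arms without Exposure}
For a sequence $p$ and a round $t$, let $N_t(p)$ be the set of rounds $v<t$ such that, with $m=p_{v+1}\cdots p_{t-1}$,
\[
\Gamma_{qam}-\Gamma_{qa'm}\notin\R\,\Gamma_{p_{<t}}\quad\text{for some past $q$ and values $a,a'$.}
\]

\begin{lemma}\label{lem:tie}
If $(p,x)$ is free at all rounds up to and including $t$, then $x_v=x_t$ for all $v\in N_t(p)$.
\end{lemma}
\begin{proof}
Abbreviate $\Gamma_{p_{<u}}$ to $\Gamma_u$. An \emph{edit} is a set $H=\{(v_1,b_1),\dots,(v_n,b_n)\}$ with $v_1<\dots<v_n$. Let $p^H$ be $p$ with each $p_{v_i}$ replaced by $b_i$. For $u>v_n$ put
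\[
\partial_H\Gamma_u:=\sum_{H_0\subseteq H}(-1)^{|H\setminus H_0|}\,\Gamma_{(p^{H_0})_{<u}}.
\]
Let $v\in N_t(p)$. In the definition of $N_t(p)$ we may take $a'=p_v$. Since a line is closed, we may also take $q$ to differ from $p_{<v}$ at finitely many places. By inclusion--exclusion, $\Gamma_{qam}-\Gamma_{qp_vm}$ is then a sum of terms $\partial_H\Gamma_t$ with $v_n=v$. One of them lies outside $\R\Gamma_t$. Among all edits with $v_n=v$ and $\partial_H\Gamma_t\notin\R\Gamma_t$, choose one with $n$ minimal. Set $v_{n+1}:=t$.

Suppose that $x_{v_1},\dots,x_{v_{n+1}}$ are not all equal. Let $i$ be least with $x_{v_{i+1}}\ne x_{v_1}$, and put $u=v_{i+1}$. Let $H'$ consist of the first $i$ pairs of $H$, and $H''$ of the others. No round in $H'$ uses the arm $x_u$. So \eqref{eq:free} at $u$ gives
\[
\partial_{H'}\Gamma_u=\lambda\Gamma_u\quad\text{for some }\lambda\in\R.
\]
If $i=n$, this contradicts the choice of $H$. If $i<n$, apply Lemma~\ref{lem:id} to the difference at round $u$, and sum with signs over the subsets of the later pairs of $H''$. This produces a single linear operator $\Lambda$ with
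\[
\partial_H\Gamma_t=\Lambda(\partial_{H'}\Gamma_u)\qquad\text{and}\qquad\partial_{H''}\Gamma_t=\Lambda\Gamma_u.
\]
Hence $\partial_H\Gamma_t=\lambda\,\partial_{H''}\Gamma_t$, and so $\partial_{H''}\Gamma_t\notin\R\Gamma_t$. This contradicts the minimality of $n$. Thus $x_v=x_{v_n}=x_t$.
\end{proof}

The next lemma is where the rank is used.
\begin{lemma}\label{lem:meet}
For any two pasts $p$ and $\bar p$, the sets $N_0(p)$ and $N_0(\bar p)$ intersect.
\end{lemma}
\begin{proof}
Suppose first that $\Gamma_p$ and $\Gamma_{\bar p}$ span the same line. The class of $\Gamma_q$ modulo this line is a continuous function of $q$. It vanishes at $p$, but not everywhere, since the rank is at least two. So it depends on some entry of $q$. Let $v$ be the most recent such entry. Modulo the line, the difference $\Gamma_{qam}-\Gamma_{qa'm}$ at $v$ does not depend on $m$, and it is non-zero for some $q,a,a'$. Therefore $v$ lies in both sets.

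Now suppose that the lines differ and that the sets are disjoint. Choose a past $h$ that agrees with $p$ on $N_0(p)$ and with $\bar p$ on $N_0(\bar p)$. Let $h^n$ agree with $p$ in the last $n$ entries and with $h$ elsewhere. The pasts $h^{n-1}$ and $h^n$ can differ only at round $-n$, and both agree with $p$ afterwards. If $-n\in N_0(p)$ they are equal, and otherwise $\Gamma_{h^{n-1}}-\Gamma_{h^n}\in\R\Gamma_p$. Since $h^0=h$ and $h^n\to p$, it follows that $\Gamma_h\in\R\Gamma_p$. In the same way $\Gamma_h\in\R\Gamma_{\bar p}$. Hence $\Gamma_h=0$, which was excluded.
\end{proof}

Let $J:=\{j\ge1:-j\in N_0(o^\infty)\}$. This set is non-empty by Lemma~\ref{lem:meet}. Let $d$ be its greatest common divisor.

\begin{lemma}\label{lem:compact}
There are $D\ge1$ and $\delta>0$ such that, whenever $e_u(p,x)<\delta$ for all $u\in[t-D,t]$,
\begin{itemize}
\item[(i)] $x_t\in\{x_{t-d},x_{t-2d},\dots,x_{t-Dd}\}$;
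\item[(ii)] if also $p_{t-D}=\dots=p_{t-1}=o$, then $x_t=x_{t-d}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $t=0$. If the lemma fails, then one of the two claims fails along a sequence with $D\to\infty$ and $\delta\to0$. A limit point $(p,x)$ of the counterexamples is free at every round $u\le0$.

In case (i), the limit has $x_0\ne x_{-jd}$ for all $j\ge1$. But $N_0(p)$ meets $N_0(o^\infty)$, whose elements are multiples of $d$. This contradicts Lemma~\ref{lem:tie}.

In case (ii), the limit has $p_{<0}=o^\infty$ and $x_0\ne x_{-d}$. Lemma~\ref{lem:tie} gives $x_u=x_{u-j}$ for all $u\le0$ and $j\in J$. Write $d$ as a sum of elements of $J$ minus another such sum. Stepping down from $0$ by the first terms and then up by the others shows that $x_0=x_{-d}$, a contradiction.
\end{proof}

In the game, put $x_t=1$ for $t\le0$, and call a round $t\in[T]$ \emph{exposed} if $e_t\ge\delta$. Let $X$ be the number of exposed rounds, and let $S$ be the number of $t\in(d,T]$ with $x_t\ne x_{t-d}$.

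\begin{lemma}\label{lem:count}
Suppose that the policy is deterministic and that the values are random, with $P(p_t=o\mid p_{<t})\ge1/(3|A|)$ for all $t$. Then $ES\le C(1+EX)$.
\end{lemma}
\begin{proof}
Put $M=D+Dd$. Let $x_t\ne x_{t-d}$, and let $s$ be the last exposed round in $[1,t]$, or $s=0$ if there is none. We claim that $p$ contains no run of $M$ consecutive values $o$ within $(s,t]$. Suppose that $(b,b+M]$ is such a run. By Lemma~\ref{lem:compact}(ii), we have $x_u=x_{u-d}$ for the $Dd$ rounds $u\in(b+D,b+M]$. So in each residue class modulo $d$, the last $D$ arms up to round $b+M$ coincide. By Lemma~\ref{lem:compact}(i) and induction, this remains true up to round $t$. Then $x_t=x_{t-d}$, a contradiction.

Let $\tau_s$ be the first time at which a run of $M$ values $o$ after round $s$ is completed, or $T+1$ if there is none. The claim shows that $S\le\sum_s(\tau_s-s)$, where $s$ ranges over $0$ and the exposed rounds. Whether $s$ is exposed is determined by $p_{<s}$, and $E(\tau_s-s\mid p_{\le s})\le M(3|A|)^M$.
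\end{proof}

\subsection{The Adversary}
\paragraph{Truncation.}
Let $L=\lceil C\ln T\rceil$, and let $g^L$ be $g$ evaluated after replacing all but the last $L+1$ values by $o$. For a suitable $C$, using $g^L$ instead of $g$ changes any total loss by at most $1$. Define $\tG^L$ and $e^L_t$ from $g^L$ as before. The function $\tG^L_p(a,z)$ depends only on $a$, the last $L$ entries of $p$ and the first $L$ entries of $z$. It converges uniformly to $\tG_p(a,z)$ as $L\to\infty$. So for $T$ large we have $\norm{\tG^L_p}\ge c_0/2$ and $|e_t^L-e_t|\le\delta/2$. There is also a constant $\theta>0$ such that
\[
\nu_p:=\tG^L_p/\norm{\tG^L_p}\qquad\text{satisfies}\qquad 2\theta\,|\nu_p(a,z)|\le1/2\ \text{ everywhere.}
\]

\paragraph{Construction.}
Let $n=\lfloor T/d\rfloor$. Draw $\chi$ and the $n$ functions of Theorem~\ref{thm:ddkp}, and index them as $y_d,y_{2d},\dots,y_{nd}$. Put $y_t=0$ in all other rounds. Independently, mark each integer with probability $1/L$. Let $U$ consist of the marked $u\in(L,T-L]$ with no other mark within distance $2L$. The windows $[u-L,u+L]$, $u\in U$, are disjoint. Given $U$ and $y$, draw the values as follows.
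\begin{itemize}
\item In each round of $(u,u+L]$, $u\in U$, all arms share one uniform value.
\item In each other round outside $U$, every arm receives its own uniform value. All values drawn so far are independent, apart from the sharing.
\item In a round $u\in U$, let $z$ be the shared values of the next $L$ rounds. Independently for each arm $x$, let $a_u(x)=a$ with probability
\[
\frac1{|A|}\Bigl(1-\theta\,(2-y_u(x))\,\nu_{a_{<u}(x)}(a,z)\Bigr).
\]
\end{itemize}
The last formula defines a distribution, because $\nu_p(\cdot,z)$ has average zero. It involves only $y_u(x)$ and values in the window of $u$ that were drawn in the first two steps.

It suffices to bound the expected regret of a deterministic policy against this adversary. The arms played are then functions of the observed sequence $p$. Fix $p$, and hence the arms. Different windows are independent, and so
\begin{equation}\label{eq:lik}
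P(p_1,\dots,p_T\mid U,y)=|A|^{-T}\prod_{u\in U}f_u(p,y),\qquad\tfrac12\le f_u\le\tfrac32.
\end{equation}
Here $f_u$ is the bracket in the last step, averaged over the unobserved values of arm $x_u$ in $[u-L,u)$. It does not depend on $U$. The same factorization holds for every initial segment of $p$, with a partially observed window contributing an average of such brackets. Extending the segment by one round changes at most one factor. Hence the hypothesis of Lemma~\ref{lem:count} holds.

\begin{lemma}\label{lem:excess}
Given $U$, $y$ and $\chi$, the expected $g^L$-loss of the policy exceeds that of arm $\chi$ by at least
\[
\theta\,E\sum_{u\in U}\Bigl(e^L_u+\frac{c_0}2\bigl(y_u(x_u)-y_u(\chi)\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
On an interval of rounds that avoids $U$, the observed values are uniform and independent under every policy. Indeed, shared values do not depend on the arm chosen, and each of the other values is independent of all earlier rounds. So the rounds outside the intervals $[u,u+L]$, $u\in U$, contribute the same expected loss under every policy.

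Fix $u\in U$. The loss over $[u,u+L]$ equals $\tG^L_{p_{<u}}(p_u,z)$ plus a term that does not depend on $p_u$. Given $p_{<u}$, the unobserved values of arm $x_u$ in $[u-L,u)$ are independent and uniform. The pair $(p_u,z)$ therefore has conditional density $1-\theta(2-y_u(x_u))E\nu_{p'}$, with $p'$ as in \eqref{eq:exposure}. Since $\nu_{p'}(\cdot,z)$ has average zero, the expected loss over $[u,u+L]$ is
\[
h-\theta\,E\Bigl((2-y_u(x_u))\bigl(\norm{\tG^L_{p_{<u}}}-e^L_u\bigr)\Bigr),
\]
where $h$ is the expectation under uniform values. The law of $\norm{\tG^L_{p_{<u}}}$ does not depend on the policy, and constant play of $\chi$ has $e_u^L=0$. The excess over that policy is thus
\[
\theta\,E\Bigl((2-y_u(x_u))\,e^L_u+\bigl(y_u(x_u)-y_u(\chi)\bigr)\norm{\tG^L_{p_{<u}}}\Bigr).
\]
Now use $y_u(\chi)\le y_u(x_u)\le1$, $e^L_u\ge0$ and $\norm{\tG^L_p}\ge c_0/2$.
\end{proof}

The player may learn something about $U$, but not enough to avoid it.
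\begin{lemma}\label{lem:hidden}
For $u\in(L,T-L]$ and every non-negative function $\Psi$ of $(p,y,\chi)$,
\[
E\bigl(\Psi\,\one\{u\in U\}\bigr)\ge\frac{E\Psi}{12^4L}.
\]
\end{lemma}
\begin{proof}
Overwrite the marks in $[u-2L,u+2L]$ so that $u$ is the only one, and let $U'$ be the resulting set. It has the law of $U$ conditioned on $u\in U$. The sets $U$ and $U'$ agree outside $[u-4L,u+4L]$, and each has at most four points inside. By \eqref{eq:lik}, $P(p\mid U',y)\ge3^{-4}P(p\mid U,y)$. Hence $E(\Psi\mid u\in U)\ge3^{-4}E\Psi$. Finally, $P(u\in U)=L^{-1}(1-1/L)^{4L}\ge4^{-4}/L$ for $L\ge2$.
\end{proof}

\subsection{Conclusion}
An exposed round has $e_u^L\ge\delta/2$. Combine Lemmas~\ref{lem:excess} and~\ref{lem:hidden}, restore the $2L$ rounds at the two ends, and apply Lemma~\ref{lem:count}. The expected regret is at least
\[
\frac cL\,E\Bigl(X+\sum_{t=1}^T\bigl(y_t(x_t)-y_t(\chi)\bigr)\Bigr)-C
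\ \ge\ \frac cL\,E\Bigl(1+S+\sum_{i=1}^n\bigl(y_{id}(x_{id})-y_{id}(\chi)\bigr)\Bigr)-C.
\]
The sequence $x_d,x_{2d},\dots,x_{nd}$ is a randomized strategy in the game of Theorem~\ref{thm:ddkp}. To see this, draw $U$ and all values in rounds outside $U$ privately, since they do not depend on $y$. In a round $u\in U$, the value $p_u$ can then be generated from $y_u(x_u)$ alone. This strategy switches at most $S$ times. For $T\ge Ck$ we have $n\ge\max\{k,6\}$, and Theorem~\ref{thm:ddkp} gives
\[
\Reg_T\ge\frac cL\cdot\frac{k^{1/3}n^{2/3}}{100\log_2n}-C\ge c\,\frac{k^{1/3}T^{2/3}}{\ln^2T}.\qquad\qed
\]

\end{document}
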